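\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Effect of interchain coupling on the luminescence of vibrating polymer chains: exact inequalities for excimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The emission of a conjugated polymer film is shifted and reshaped by the interchain transfer integral $t_\perp$. We find the direction of these changes exactly, for any number of regularly packed chains with quantized intrachain and interchain vibrations of arbitrary frequency and coupling strength. Under explicit sign conditions, the red shift and the charge-transfer probability grow with $t_\perp$ and shrink with the intrachain electron-phonon coupling, at every temperature. As $t_\perp$ grows, emission from the lowest state loses intrachain vibrational quanta and gains interchain ones. The proof rests on a correlation inequality for the paths of the electron and hole. We also bound $t_\perp$ on both sides in terms of the red shift. For rigid pairs of CN-PPV and MEH-PPV chains we obtain 0.255--0.267 eV and 0.073--0.083 eV, about half the values given by Wu and Conwell. The lower limits survive any chain deformation allowed by the model.
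\end{abstract}

\maketitle

Derivatives of poly($p$-phenylene vinylene), PPV, emit at lower energy in films than in dilute solution. In the cyano derivative CN-PPV the shift is large and the vibronic structure disappears \cite{sam}. In the alkoxy derivative MEH-PPV the shift is smaller and some structure remains \cite{sam97}. Wu and Conwell \cite{wc} described both cases by two rigid chains of the Rice-Gartstein type \cite{rice}, with a trial function made of two on-chain excitons and two charge-transfer (CT) excitons. They inferred $t_\perp=0.52$ eV and 0.16 eV from the shifts, and computed how the emission energy and the CT probability $P$ vary with the interchain distance $d$.

Much more detailed calculations now exist. They treat the relative placement of the chains \cite{meng}, electron correlation \cite{tretiak,psiachos}, and intrachain vibrations \cite{yamagata,hestand}. Bialas and Spano \cite{bialas} added an intermolecular mode that modulates the transfer integrals of a dimer, and followed the passage from structured to unstructured emission. The trends in these studies come from numerical solutions or limiting cases. At intermediate coupling, where delocalization competes with self-trapping, we know of no proof even that $P$ increases with $t_\perp$.

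Correlation inequalities are suited to such questions, and we use the idea, due to Ginibre \cite{ginibre}, of duplicating the system to produce a square. The closest result is that of Miyao \cite{miyao}. For the ground state of $-\nabla^2-V$ with $\hat V\ge0$, he proved equal-time position-position, momentum-momentum and position-momentum inequalities with the same pattern of signs as Eq.~(\ref{signs}) below. Price \cite{price} showed that the normalized heat kernel of an abelian Cayley graph increases with time. Monotonicity theorems for a single continuum polaron have been obtained from mixtures of Gaussian measures \cite{bmsv,polzer}. None of these covers a lattice electron-hole pair with retarded attraction and vibrationally modulated hopping.

In what follows we prove an inequality that does cover this case. It yields our main result, Table~\ref{tab}, which gives the dependence of the excimer on each coupling without any trial function, expansion or phonon cutoff. We then use it to place rigorous limits on $t_\perp$.

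We label monomers by the elements $x=(n,i)$ of a finite abelian group $\Lambda=\mathbb Z_N\times G$. Here $n$ is the position along a chain and $i$ labels the chain. The choice $G=\mathbb Z_2$ gives a pair, and other choices give stacks and bundles with periodic boundary conditions. A singlet with the electron at $x$ and the hole at $y$ has configuration $z=(x,y)$. The Hamiltonian is
\begin{align}
H={}&2\alpha_0-tK_\parallel-[t_\perp+\lambda(b+b^\dagger)]K_\perp-W(x-y)+H_v
\nonumber\\
&+|\Lambda|^{-1/2}\sum_q[f_q(z)c_q+f_q^*(z)c_q^\dagger],
\label{ham}
\end{align}
with
\begin{equation}
H_v=\sum_q\omega_qc_q^\dagger c_q+\Omega b^\dagger b,\qquad
f_q(z)=g^e_qe^{iq\cdot x}+g^h_qe^{iq\cdot y}.
\end{equation}
The operator $K_\parallel$ moves either carrier to an adjacent monomer of its chain. In $K_\perp=\sum_hp(h)T_h$, the translation $T_h$ carries one of the particles to another chain, with weight $p(h)=p(-h)\ge0$. The weights may differ for electron and hole, and for each carrier the moves connect all the chains.

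The modes $c_q$ are intrachain vibrations. Their frequencies $\omega_q>0$ and couplings $g_q^{e,h}$ are even in $q$ and depend only on its component along the chain, so each chain has its own vibrations. The mode $b$, with $\Omega>0$, describes the approach of the chains. Its coupling $\lambda$ comes from linearizing $t_\perp=t_0e^{-\mu d}$. The attraction $W$ is real and even, with Fourier transform $\hat W$. The only restrictions on the couplings are
\begin{equation}
t,\ t_\perp,\ \lambda\ge0,\qquad g^e_q,\ g^h_q\ge0,\qquad \hat W(q)\ge0 .
\label{cond}
\end{equation}
We call $t$, $t_\perp$, $\lambda$ the \emph{hopping parameters}, and $\hat W(q)$, $g_q^e$, $g_q^h$ the \emph{binding parameters}. The condition on $g$ means that the electron and hole deform the chain in the same sense.

The model of Ref.~\onlinecite{wc} is the case $G=\mathbb Z_2$, $g=\lambda=0$, with $p=1$ for the electron move and for the hole move. Its sign of $t_\perp$ is converted to ours by reversing all orbitals on one chain, which leaves the dipole operator unchanged. Its attraction on the same chain is $U(0)=U$ and $U(n)=V/|n|$ for $n\ne0$. Between chains it is $V_1(n)=V/\sqrt{n^2+B}$. We check below that its parameters satisfy Eq.~(\ref{cond}).

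To remove the vibrations we expand $\mathrm{Tr}\,e^{-\beta H}$ in the hopping terms and take the oscillator traces along each path $z(\tau)$, as in Feynman's treatment of the polaron \cite{feynman}. With $D_\omega(\tau)=\sum_{l\in\mathbb Z}e^{-\omega|\tau+l\beta|}$, the $c$ modes and the attraction give a factor $e^S$, where
\begin{equation}
S=\int_0^\beta\! W(x(\tau)-y(\tau))\,d\tau+\frac1{2|\Lambda|}\sum_q\int_0^\beta\!\!\int_0^\beta\! D_{\omega_q}(\tau-\tau')f_q(z(\tau))f_q^*(z(\tau'))\,d\tau\,d\tau'.
\label{action}
\end{equation}
By Wick's theorem the $\lambda$ vertices occur in pairs. A path is therefore its starting point plus a sum of step functions $a$ of two kinds:
\begin{itemize}
\item a single move at time $\tau$, of weight $t\,d\tau$ along a chain or $t_\perp p(h)\,d\tau$ between chains;
\item two interchain moves $h,h'$ at times $\tau,\tau'$, of weight $\frac12\lambda^2D_\Omega(\tau-\tau')p(h)p(h')\,d\tau\,d\tau'$.
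\end{itemize}
Denoting all these weights by $dr(a)$, we have
\begin{equation}
\frac{\mathrm{Tr}\,e^{-\beta(H-2\alpha_0)}}{\mathrm{Tr}\,e^{-\beta H_v}}
=\sum_{z(0)}\sum_{l=0}^\infty\frac1{l!}\int\prod_{i=1}^l dr(a_i)\;\delta_{z(\beta),z(0)}\,e^{S[z(0)+a_1+\dots+a_l]} .
\label{path}
\end{equation}
The measure $r$ is finite, nonnegative and even under $a\to-a$, and it increases with each hopping parameter. The action $S$ is a sum of plane waves in the path variables. By Eq.~(\ref{cond}) their coefficients are nonnegative and even, and they increase with each binding parameter.

These properties are all that we need. Let $\mathcal A$ be any finite abelian group, with characters $\chi_k$. For even functions $r(a)\ge0$ and $w(k)\ge0$ define
\begin{equation}
Z[r,w]=\sum_{l=0}^\infty\frac1{l!}\sum_{a_1,\dots,a_l}\prod_ir(a_i)\,
\exp\Big[\sum_kw(k)\chi_k(a_1+\dots+a_l)\Big].
\label{Z}
\end{equation}
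Every term is nonnegative, so $Z>0$ and $Z$ increases with $r$. Expanding the exponential gives
\begin{equation}
Z=\sum_{l,m}\frac1{l!\,m!}\sum_{\{a_i\},\{k_j\}}\prod_{i=1}^lr(a_i)\prod_{j=1}^mw(k_j)\prod_{i,j}\chi_{k_j}(a_i).
\label{Z2}
\end{equation}
For fixed $\{k_j\}$, the sum over $l$ and $\{a_i\}$ equals $\exp[\sum_ar(a)\chi_{k_1+\dots+k_m}(a)]>0$. Thus $Z$ also increases with $w$, and every character has a nonnegative average.

Let $\partial_{r'}$ and $\partial_{w'}$ denote derivatives in even nonnegative directions $r'$ and $w'$. We now show that
\begin{equation}
\partial_{r'}\partial_{r''}\ln Z\ge0,\qquad
\partial_{w'}\partial_{w''}\ln Z\ge0,\qquad
\partial_{r'}\partial_{w'}\ln Z\le0 .
\label{signs}
\end{equation}
For even real $\tilde r$ and $\tilde w$, consider $Y=Z[r+\tilde r,w+\tilde w]\,Z[r-\tilde r,w-\tilde w]$. Its term of second order in $(\tilde r,\tilde w)$ is $Z^2$ times the second derivative of $\ln Z$ in that direction. Multiply the two absolutely convergent series (\ref{Z2}). Attach a label $\eta_i=\pm1$ to each $a_i$, and $\eta'_j=\pm1$ to each $k_j$, to record the factor it came from. The binomial theorem gives
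\begin{equation}
Y=\sum_{l,m}\frac1{l!\,m!}\sum_{\{a_i\},\{k_j\}}\sum_{\eta,\eta'}
\prod_i(r+\eta_i\tilde r)(a_i)\prod_j(w+\eta_j'\tilde w)(k_j)
\prod_{i,j:\ \eta_i=\eta_j'}e^{i\theta_{ij}},
\end{equation}
where $\theta_{ij}$ is any real number with $e^{i\theta_{ij}}=\chi_{k_j}(a_i)$.

All the weights are even. We may therefore replace $a_i$ by $u_ia_i$ and $k_j$ by $u_j'k_j$, and average over the signs $u_i,u_j'=\pm1$. Put $v_i=u_i\eta_i$ and $v_j'=u_j'\eta_j'$. The total phase becomes
\begin{equation}
\sum_{i,j}\theta_{ij}u_iu_j'\,\frac{1+\eta_i\eta_j'}2
=\frac12\sum_{i,j}\theta_{ij}(u_iu_j'+v_iv_j'),
\end{equation}
and the labels are $\eta_i=u_iv_i$ and $\eta'_j=u'_jv'_j$. Take the term in which $\tilde r$ occurs at the positions $i\in I$ and $\tilde w$ at the positions $j\in J$. Its sums over $(u,u')$ and over $(v,v')$ are independent and identical. Together they give $2^{-l-m}M_{IJ}^2$, where
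\begin{equation}
M_{IJ}=\sum_{u,u'}\prod_{i\in I}u_i\prod_{j\in J}u_j'\,
\exp\Big(\frac i2\sum_{i,j}\theta_{ij}u_iu_j'\Big).
\end{equation}
Reversing all the $u_j'$ shows that $M_{IJ}^*=(-1)^{|J|}M_{IJ}$. Hence $M_{IJ}^2\ge0$ for even $|J|$, and $M_{IJ}^2\le0$ for odd $|J|$. Now take $(\tilde r,\tilde w)$ to be a linear combination of the two directions in question, and extract the bilinear term. The three derivatives in Eq.~(\ref{signs}) receive contributions only from $(|I|,|J|)=(2,0)$, $(0,2)$ and $(1,1)$, respectively, and all the accompanying weights are nonnegative. This proves Eq.~(\ref{signs}). On integration it gives
\begin{align}
Z[r+r',w]/Z[r,w]&\quad\text{increases with $r$ and $r'$, and decreases with $w$;}
\label{A}\\
Z[r,w+w']/Z[r,w]&\quad\text{increases with $w$ and $w'$, and decreases with $r$.}
\label{B}
\end{align}
Throughout, ``increases'' and ``decreases'' allow equality.

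To apply these statements to Eq.~(\ref{path}), record the path on a finite grid of times and evaluate $S$ on the recorded path. The recorded paths form a finite abelian group $\mathcal A$. The sum over starting points and the closing condition are instances of two operations, for a subgroup $C$ of $\mathcal A$:
\begin{itemize}
\item To average over shifts of the path by $C$, add to $r$ the uniform distribution on $C$ times $s$, multiply $Z$ by $e^{-s}$, and let $s\to\infty$.
\item To restrict the path to $C$, add $s\mathbf 1_C$ to the action, multiply by $e^{-s}$, and let $s\to\infty$. This is allowed because $\mathbf 1_C$ is the average of the characters that are trivial on $C$.
\end{itemize}
The factors $e^{-s}$ cancel in the ratios. Finally, refine the grid. Each path has finitely many jumps, and the discretized actions are uniformly bounded, so dominated convergence applies. Equations~(\ref{A}) and (\ref{B}) therefore hold for the exact path sums. So do the corresponding statements for $\partial_{r'}\ln Z$ and $\partial_{w'}\ln Z$, which are limits of these ratios.

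We can now read off the equilibrium properties at any $\beta$. Those of the lowest state follow as $\beta\to\infty$.

Let $\varphi(x-y)$ be even, with $\hat\varphi\ge0$. Its average is a derivative $\partial_{w'}\ln Z$, so it decreases with the hopping parameters and increases with the binding parameters. The indicator that both carriers are on the same chain is such a function, and its average is $1-P$. Another is $\cos(2\pi n/N)$, with $n$ the separation along the chain. It gives the mean square separation on the ring, $(N^2/2\pi^2)\langle1-\cos(2\pi n/N)\rangle$. Since all characters have nonnegative averages, we also have $P\le1-1/|G|$. For a pair of chains $P$ never exceeds $1/2$.

The excess of $\langle\sum_qc_q^\dagger c_q\rangle$ over its free thermal value is $-\beta^{-1}\langle\partial S/\partial\omega\rangle$, where all the $\omega_q$ are shifted together. Because $-\partial D_\omega/\partial\omega\ge0$, this too is a derivative $\partial_{w'}\ln Z$, with $w'$ increasing in $g$. On the other hand, $\langle K_\perp\rangle=\beta^{-1}\partial\ln Z/\partial t_\perp$ is a derivative $\partial_{r'}\ln Z$ and varies in the opposite way. So does the displacement of the chains toward each other, $\langle b+b^\dagger\rangle=2\lambda\langle K_\perp\rangle/\Omega$.

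Define the red shift $\Delta$ as the lowering of the free energy when $t_\perp$ and $\lambda$ are switched on. Then $e^{\beta\Delta}$ is the ratio (\ref{A}), with $r'$ the weight of the interchain moves. At $t_\perp=\lambda=0$ the chain labels are conserved, and $1-P\ge1/|G|$ for all $\beta$. The lowest energy is then that of the exciton on an isolated chain. At zero temperature $\Delta$ is thus the shift of the purely electronic (0-0) line. Equation~(\ref{A}) also shows that, for $\lambda=0$, the shift from two packing directions together is at least the sum of their separate shifts.

We turn to the shape of the emission from the lowest state $\Psi$, for $t,t_\perp>0$. With parallel transition dipoles the emission operator is $\hat m=\sum_x\langle x,x|$, and the vibrations are left in the state $\hat m\Psi$. The line strengths have the generating function
\begin{equation}
Q(\sigma,\sigma')=\frac{\langle\hat m\Psi|\,\sigma'^{\,b^\dagger b}\prod_q\sigma_q^{\,c_q^\dagger c_q}\,|\hat m\Psi\rangle}{\langle\hat m\Psi|\hat m\Psi\rangle},
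\end{equation}
where $0\le\sigma_q=\sigma_{-q}\le1$ and $0\le\sigma'\le1$. Use as a basis the sites, the real coordinates of the $c$ modes, and the number of $b$ quanta. In this basis $e^{-LH}$ has a nonnegative kernel that connects all states (for $\lambda=0$ the $b$ mode is simply omitted). By the Perron-Frobenius theorem $\Psi$ is unique and positive. It is therefore the normalized limit of $e^{-LH}\hat m^\dagger|0\rangle$ as $L\to\infty$, where $|0\rangle$ is the vibrational vacuum.

At finite $L$ the numerator of $Q$ is a sum over paths on $-L\le\tau\le L$. The starting point is summed over $x=y$, and the path is restricted to $x=y$ at $\tau=0$ and $\tau=L$. At $\tau=0$ the pair is translated as a whole by an arbitrary element of $\Lambda$. Each of these is one of the two subgroup operations above. The propagators are now $e^{-\omega|\tau-\tau'|}$. Since $\sigma^{c^\dagger c}c^\dagger=\sigma c^\dagger\sigma^{c^\dagger c}$, those that join times on opposite sides of $\tau=0$ carry an extra factor $\sigma_q$ or $\sigma'$. Write $w_\sigma$ and $r_{\sigma'}$ for the weights so reduced, and $w'=w-w_\sigma$ and $r'=r-r_{\sigma'}$ for the nonnegative remainders. Then
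\begin{equation}
Q(\sigma,1)=\lim_{L\to\infty}\frac{Z[r,w_\sigma]}{Z[r,w_\sigma+w']},\qquad
Q(1,\sigma')=\lim_{L\to\infty}\frac{Z[r_{\sigma'},w]}{Z[r_{\sigma'}+r',w]} .
\label{Q}
\end{equation}
These are the reciprocals of (\ref{B}) and (\ref{A}). Hence $Q(\sigma,1)$ increases with the hopping parameters and decreases with the binding parameters, while $Q(1,\sigma')$ does the reverse. The values at $\sigma=0$ and at $\sigma'=0$ are the fractions of the line strength that leave no quantum of the given kind. The mean numbers of quanta are the limits of $(1-Q)/(1-\sigma)$ as $\sigma\to1$, and likewise for $\sigma'$. This completes the proof of Table~\ref{tab}.

\begin{table}[h]
\caption{Exact dependence on each parameter, the others being fixed, for the Hamiltonian (\ref{ham}) under the conditions (\ref{cond}). The arrows mean nondecreasing ($\uparrow$) and nonincreasing ($\downarrow$). The results hold for all $N$, $G$, frequencies and coupling strengths.}
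\label{tab}
\begin{tabular}{lcc}
\hline\hline
 & $t,\ t_\perp,\ \lambda$ & $\hat W(q),\ g^e_q,\ g^h_q$\\
\hline
\emph{Equilibrium at any temperature} & &\\
Red shift $\Delta$ & $\uparrow$ & $\downarrow$\\
CT probability $P$ & $\uparrow$ & $\downarrow$\\
Mean square electron-hole separation along the chain & $\uparrow$ & $\downarrow$\\
Approach of the chains, $\langle b+b^\dagger\rangle$ & $\uparrow$ & $\downarrow$\\
Number of intrachain phonons & $\downarrow$ & $\uparrow$\\
\emph{Emission from the lowest state} & &\\
Fraction leaving no intrachain quantum & $\uparrow$ & $\downarrow$\\
Mean number of intrachain quanta & $\downarrow$ & $\uparrow$\\
Fraction leaving no interchain quantum & $\downarrow$ & $\uparrow$\\
Mean number of interchain quanta & $\uparrow$ & $\downarrow$\\
\hline\hline
\end{tabular}
\end{table}

The last four rows show that stronger interchain coupling always weakens the intrachain progression and strengthens the interchain one. For the signs (\ref{cond}), this is a rigorous counterpart of the loss of structure computed for dimers in Ref.~\onlinecite{bialas}.

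The same argument compares the coupled chains with an isolated chain of equal length. For the latter, $t_\perp=\lambda=0$ and the translation at $\tau=0$ runs only along the chain, which amounts to a smaller $r$. Take $\sigma_q=e^{-s\omega_q}$ and let $s\to0$ in Eq.~(\ref{Q}). It follows that, for $\lambda=0$, the coupled chains are left with no more vibrational energy on average than the isolated chain. The red shift $\Delta_c$ of the centroid of the line strengths is therefore at most $\Delta$. Table~\ref{tab} then gives, at zero temperature and $\lambda=0$,
\begin{equation}
\Delta_c\le\Delta\le\Delta_{\rm rigid}\le\Delta+E_r .
\label{chain}
\end{equation}
Here $\Delta_{\rm rigid}$ is the shift for $g=0$ with the same electronic parameters, and $E_r$ is the relaxation energy of the exciton on an isolated chain. The last inequality holds because deformation cannot raise the lowest energy of the coupled chains, as is seen by using the phonon vacuum in a trial state.

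It remains to evaluate $\Delta_{\rm rigid}$, which we do for the pair of chains of Ref.~\onlinecite{wc}. The lowest state, of energy $E$, is unique and positive, so it depends only on $x-y$. Its on-chain part $F(n)$ and its CT part $C(n)$ satisfy
\begin{equation}
(h_1-E)F=2t_\perp C,\qquad (h_2-E)C=2t_\perp F .
\label{two}
\end{equation}
Here $(h_1F)(n)=[2\alpha_0-U(n)]F(n)-2t[F(n+1)+F(n-1)]$, and $h_2$ has $V_1(n)$ in place of $U(n)$. Let $E_1,E_2$ be the lowest eigenvalues of $h_1,h_2$, with normalized eigenfunctions $\Phi,\phi$. Put
\begin{equation}
\delta_0=E_2-E_1,\qquad \delta_1=\sum_n[U(n)-V_1(n)]\Phi(n)^2,
\end{equation}
so that $0\le\delta_0\le\delta_1$. With $\Delta=E_1-E$, Eq.~(\ref{two}) gives
\begin{equation}
\Delta\|F\|\le2t_\perp\|C\|,\qquad(\Delta+\delta_0)\|C\|\le2t_\perp\|F\| .
\label{norms}
\end{equation}
Multiplying these bounds $t_\perp$ from below. For a bound from above, take both $F$ and $C$ proportional to $\Phi$. This gives a $2\times2$ matrix with diagonal elements $E_1$ and $E_1+\delta_1$ and off-diagonal element $-2t_\perp$, whose lower eigenvalue is at least $E$. Thus for rigid chains
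\begin{equation}
\Delta(\Delta+\delta_0)\le4t_\perp^2\le\Delta(\Delta+\delta_1),\qquad
\frac{\Delta}{\Delta+\delta_1}\le\frac P{1-P}\le\frac{\Delta(\Delta+\delta_1)}{(\Delta+\delta_0)^2}.
\label{rigid}
\end{equation}
The second pair of bounds follows from the first, from Eq.~(\ref{norms}), and from $P/(1-P)=\|C\|^2/\|F\|^2$. Combining Eqs.~(\ref{chain}) and (\ref{rigid}), we obtain for deformable chains at fixed spacing ($\lambda=0$)
\begin{equation}
\tfrac12\sqrt{\Delta(\Delta+\delta_0)}\le t_\perp\le
\tfrac12\sqrt{(\Delta+E_r)(\Delta+E_r+\delta_1)} .
\label{final}
\end{equation}
The lower bound requires no knowledge of the vibrations. It remains true if $\Delta$ is replaced by a positive centroid shift $\Delta_c$.

The coupling $2t_\perp$ in Eq.~(\ref{two}) is the sum of the electron and hole integrals, as is standard in later work \cite{hestand}. The trial function of Ref.~\onlinecite{wc} is $F\propto\Phi$, $C\propto\phi$, with relative amplitude $R$. It involves four matrix elements between on-chain and CT excitons, each equal to $\Gamma=t_\perp\langle\Phi|\phi\rangle$ up to a common sign. Its energy is therefore $(E_1+R^2E_2+4\Gamma R)/(1+R^2)$. Equation~(13) of the arXiv version of that paper has $2\Gamma R$ instead. A value of $t_\perp$ fitted with the printed formula is consequently too large, for its own model, by a factor between 2 and $2/\langle\Phi|\phi\rangle$.

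For numerical estimates we adopt the parameters of Ref.~\onlinecite{wc}. Where two values are listed, the first is for CN-PPV and the second for MEH-PPV. They are $t=U=1$ eV, $V=0.40$ and 0.44 eV, $d=3.4$ and 4.1 \AA, and $B=8d^2/3a^2$. The on-chain binding energies reported there are $\epsilon_1=0.315$ and 0.335 eV. The monomer length is not stated, and we take $a=6.6$ \AA, so that $B=0.708$ and 1.029.

To check Eq.~(\ref{cond}), note that $\hat W$ consists of the transforms of the two sequences $U(n)\pm V_1(n)$. For $B\le2$ both are convex on $n\ge1$ and tend to zero. Their second differences over $n=0,1,2$ are $0.400\pm0.048$ and $0.340\pm0.012$ eV, which are positive. Each sequence is thus convex and decreasing. On the ring it is a nonnegative constant plus a nonnegative combination of triangular functions $\max(m-|n|,0)$ with $m\le N/2$. These are autocorrelations of intervals, so $\hat W\ge0$. For other packings $\hat W\ge0$ holds whenever $U$ is large enough, since raising $U$ adds a constant to $\hat W$.

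The gaps $\delta_0$ and $\delta_1$ of long chains can be bounded by hand. With energies in eV, an even solution $\psi$ at binding energy $\epsilon$ in a well $v(n)$ has ratios $\rho_n=\psi(n+1)/\psi(n)$ given by
\begin{equation}
\rho_0=1+\frac{\epsilon-v(0)}4,\qquad
\rho_n=2+\frac{\epsilon-v(n)}2-\frac1{\rho_{n-1}} .
\end{equation}
For $v=V_1$ and $\epsilon=0.18$, the first five ratios are 0.926, 0.857, 0.831, 0.823, 0.826 for CN-PPV. For MEH-PPV they are 0.937, 0.868, 0.840, 0.829, 0.831. Since $\rho_4>\rho_3$ and $v$ decreases, all later ratios keep rising, and the solution has no node. By Sturm's theorem the CT binding energy is at most 0.18 eV. Hence $\delta_0\ge0.13$ and 0.15 eV.

For $v=U(n)$ and $\epsilon=\epsilon_1$, one finds $\rho_0=0.829$ and 0.834, and $\rho_1=0.751$ and 0.748. The function $\Phi$ decreases with $|n|$, as the ground state of a symmetric monotone well. It is also a positive superposition of free Green functions $\xi^{|n-m|}$, where $\xi+1/\xi=2+\epsilon_1/2$. Therefore $\xi\le\rho_n\le1$, with $\xi=0.674$ and 0.666. Writing $\gamma_n=U(n)-V_1(n)$, we get
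\begin{equation}
\delta_1\le\frac{\gamma_0+2\rho_0^2\big(\gamma_1+\rho_1^2\sum_{n\ge2}\gamma_n\big)}
{1+2\rho_0^2\,[1+\rho_1^2/(1-\xi^2)]} .
\end{equation}
Here $\gamma_0=0.525$ and 0.566, and $\gamma_1=0.094$ and 0.131. Since $\gamma_n\le VB/2n^3$, the sum is at most 0.029 and 0.046. This gives $\delta_1\le0.18$ and 0.21 eV.

Reference~\onlinecite{wc} does not list the shifts it fitted. Inserting its values of $t_\perp$ in its printed formula, with $\langle\Phi|\phi\rangle\approx1$, gives about 0.45 and 0.09 eV, and we take these as input. Equation~(\ref{rigid}) then yields
\begin{align}
\text{CN-PPV:}&\quad0.255\le t_\perp\le0.267\ \text{eV},&&0.41\le P\le0.46,\nonumber\\
\text{MEH-PPV:}&\quad0.073\le t_\perp\le0.083\ \text{eV},&&0.23\le P\le0.32 .
\end{align}
These intervals bound the error of the calculation, not that of the input parameters. By Eq.~(\ref{final}), chain deformation leaves the lower limits on $t_\perp$ intact. A relaxation energy of 0.1 eV, for example, would raise the upper limits to 0.32 and 0.14 eV.

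The dependence on interchain distance follows from $t_\perp=t_0e^{-\mu d}$. Both $t_\perp$ and $\lambda$ grow as the chains are brought together. With the Coulomb terms held fixed, every quantity in Table~\ref{tab} is then a monotone function of $d$, even where self-trapping sets in or is lost. The accompanying growth of $V_1$ lowers the excimer energy further, so the lowest energy is monotone in $d$ with this effect included. We have not proved the same for the other entries when $V_1$ varies.

The sign conditions cannot simply be dropped. For $N=1$, $g=\lambda=0$ and $V_1(0)>U$, the lowest state has $P$ falling from 1 to $1/2$ as $t_\perp$ grows. If instead the electron and hole transfer integrals have opposite signs and the packing is bipartite, reversing the hole orbitals on one sublattice restores Eq.~(\ref{cond}). The equilibrium entries of Table~\ref{tab} then still hold, but the dipole operator becomes staggered and we make no claim for the emission entries. Static disorder and dipole-dipole exciton transfer are outside the model (\ref{ham}).

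In summary, we have proved that in the model (\ref{ham}), under the conditions (\ref{cond}), interchain hopping increases the red shift, the CT character and the size of the excimer, while intrachain deformation reduces all three. This holds for any number of chains, any temperature and any coupling strength. In emission from the lowest state, interchain hopping replaces intrachain vibrational quanta by interchain ones. At fixed chain spacing, the rigid-chain value of $t_\perp$ deduced from a measured shift is a rigorous lower bound for deformable chains. For CN-PPV and MEH-PPV that value is about half the earlier estimate.

\end{document}
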